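\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\Ax}{{\mathbb A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\Sg}{{\mathcal S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\par\underline{Proof.} }
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}

\begin{document}
\begin{center}
{\large ON RESIDUALIZING HOMOMORPHISMS PRESERVING DISTANCES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Minasyan proved that a hyperbolic group has hyperbolic quotients onto which prescribed subgroups surject and in which a prescribed quasiconvex subset embeds isometrically, provided the subset is small relative to the subgroups. We remove both hyperbolicity and quasiconvexity. The result holds for arbitrary subsets of a finitely generated group acting on a geodesic space with contracting WPD elements, under conditions that are necessary and sufficient. In acylindrically hyperbolic groups we also preserve the word metric on convex cocompact subsets and on hyperbolically embedded subgroups. We show that this can be impossible for a Morse subgroup, even a cyclic one.
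\end{abstract}

\section{Introduction}
Let $G$ be a group with a finite symmetric generating set $\A$, acting by isometries on a geodesic space $(X,d)$ with base point $o$. The action need not be proper. Put $|g|=d(o,go)$ and $\Ob(R)=\{g\in G : |g|\le R\}$. The basic example is the Cayley graph $\Gamma(G,\A)$ with $o=1$; its metric is denoted $d_\A$.

An element $w\in G$ is {\it contracting} if $n\mapsto w^no$ is a quasiisometric embedding and the balls disjoint from $\langle w\rangle o$ have uniformly bounded closest point projections to it. It is {\it WPD} if for every $\varepsilon$ there is $n$ such that only finitely many elements of $G$ move both $o$ and $w^no$ by at most $\varepsilon$. We call a subgroup {\it non-elementary} if it contains a contracting WPD element and is not virtually cyclic. Every acylindrically hyperbolic group is non-elementary for some action on a hyperbolic space. Other examples are non-elementary relatively hyperbolic groups acting on their Cayley graphs, rank one CAT(0) groups that are not virtually cyclic, and mapping class groups acting on Teichm\"uller spaces.

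Among the finite subgroups of $G$ normalized by a non-elementary subgroup $H$ there is a largest one, $E(H)$. We call $H$ a {\it $G$-subgroup} if
$$E(H)=E(G)\quad\mbox{and}\quad G=H\,C_G(E(G)).$$
For hyperbolic $G$ this is Ol'shanskii's criterion \cite{Ol} for the existence of non-elementary hyperbolic quotient maps that are surjective on $H$ and injective on any given finite set. Minasyan \cite[Theorem 1]{Mi} replaced the finite set by a quasiconvex set $Q$ such that
$$H\nsubseteq P_1Q^{-1}QP_2\quad\mbox{for all finite }P_1,P_2\subset G, \eqno(*)$$
and made the quotient map isometric on $Q$. We use the following form of $(*)$, which is a barrier-free condition in the sense of Yang \cite{Ya}.

\medskip
\underline{\bf Definition.} For a non-empty subset $Q\subseteq G$, let $[Q]_r$ consist of the elements $g^{-1}g'$ such that $go$ and $g'o$ lie within $r$ of one and the same geodesic with ends in $Qo$. We say that $Q$ is {\it small relative to} $H$ if $H\nsubseteq[Q]_r$ for every $r$.
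\medskip

If $X=\Gamma(G,\A)$ and $Q$ is $\eta$-quasiconvex, then
$$\Ob(r)Q^{-1}Q\Ob(r)\subseteq[Q]_r\subseteq\Ob(r+\eta)Q^{-1}Q\Ob(r+\eta),$$
so smallness is exactly $(*)$.

An epimorphism $\phi$ of $G$ with kernel $N$ is {\it isometric on} $Q$ if $d(uo,nvo)\ge d(uo,vo)$ for all $u,v\in Q$ and $n\in N$. In other words, $X\to X/N$ preserves distances on $Qo$. Our main result is

\begin{thm}\label{main}
Let $H_1,\dots,H_k$, $k\ge1$, be $G$-subgroups and let $H'_1,\dots,H'_{k'}$ be non-elementary subgroups of $G$. Let $Q\subseteq G$ be any subset that is small relative to every $H_i$. Fix an integer $R\ge2$, and let $M$ be the set of products of $R$ elements of $Q\cup Q^{-1}\cup\Ob(R)$. Then there is an epimorphism $\phi:G\to G_1$, with kernel $N$, such that

{\bf 1)} $G_1$ is acylindrically hyperbolic, and it is hyperbolic if $G$ is;

{\bf 2)} $|ng|\ge|g|+R$ for all $g\in M$ and $n\in N\setminus\{1\}$; in particular $\phi$ is injective on $M$ and isometric on $Q$;

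{\bf 3)} $\phi(H_i)=G_1$ for every $i$;

{\bf 4)} elements of $M$ with conjugate images are conjugate in $G$;

{\bf 5)} $C_{G_1}(\phi(a))=\phi(C_G(a))$ for every $a\in M$;

{\bf 6)} $N$ is a free group;

{\bf 7)} the conjugacy classes of torsion elements of $G$ and of $G_1$ correspond bijectively under $\phi$;

{\bf 8)} no $\phi(H'_j)$ is virtually cyclic;

{\bf 9)} $\phi(E(G))$ is the largest finite normal subgroup of $G_1$.
\end{thm}

If $X=\Gamma(G,\A)$, then by 2) every geodesic of $\Gamma(G_1,\A)$ from $\phi(u)$ to $\phi(v)$, $u,v\in Q$, lifts to a geodesic from $u$ to $v$. So $\eta$-quasiconvex subsets of $Q$ have $\eta$-quasiconvex images, and Theorem \ref{main} contains all nine parts of Minasyan's theorem.

Ol'shanskii's theorem was extended to relatively hyperbolic groups by Osin \cite{Os10} and to acylindrically hyperbolic groups by Hull \cite[Theorem 1.5]{Hu}. Hull's quotient maps are injective on a bounded subset of the space. Later work produces quotients into which large free semigroups embed \cite{HLY,DY}, and random quotients that retain acylindrical or hierarchical hyperbolicity \cite{ABMNR}. We know of no earlier result outside hyperbolic groups that combines surjectivity on prescribed subgroups with isometry on an unbounded set.

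Minasyan showed that $(*)$ is necessary unless $H$ is a quasiretract \cite[Theorem 2]{Mi}. Once injectivity on large balls is required, there are no exceptions.

\begin{thm}\label{iff}
For a non-elementary subgroup $H\ne G$ and a non-empty subset $Q\subseteq G$ the following are equivalent:

{\rm(a)} $H$ is a $G$-subgroup and $Q$ is small relative to $H$;

{\rm(b)} for every $R$ some epimorphism $G\to G_1$ is surjective on $H$, isometric on $Q$ and injective on $\Ob(R)$.
\end{thm}

Theorem \ref{main} controls the word metric when the $H_i$ contain elements that are contracting in $\Gamma(G,\A)$. This is a real restriction: a pseudo-Anosov element need not be contracting in a Cayley graph of the mapping class group \cite{RV}. The next theorem dispenses with it. When $X$ is hyperbolic, call $Q$ {\it convex cocompact} if $Qo$ is quasiconvex and $u\mapsto uo$ is a quasiisometric embedding of $(Q,d_\A)$. For a hyperbolic group acting on its Cayley graph these are the quasiconvex subsets.

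\begin{thm}\label{word}
Let $H_i$ and $H'_j$ be as in Theorem \ref{main}, and assume one of the following:

{\rm(a)} $X$ is hyperbolic, the action is acylindrical, and $Q$ is a non-empty convex cocompact subset satisfying $(*)$ for every $H_i$;

{\rm(b)} $Q$ is a subgroup hyperbolically embedded in $G$ with respect to a set $\Sg\supseteq\A$, and $X=\Gamma(G,\Sg\sqcup Q)$.

\noindent Then $Q$ is small relative to every $H_i$, and $\phi$ in Theorem \ref{main} can be chosen so that every geodesic of $\Gamma(G_1,\A)$ from $\phi(u)$ to $\phi(v)$, $u,v\in Q$, lifts to a geodesic of $\Gamma(G,\A)$ from $u$ to $v$. In particular $\phi|_Q$ is an isometry for the word metrics.
\end{thm}

Part (a) applies to convex cocompact subgroups of mapping class groups, for every finite generating set. In (b) the inclusion $\Sg\supseteq\A$ can always be arranged \cite[Corollary 4.27]{DGO}.

The usual substitute for quasiconvexity in an arbitrary Cayley graph is the {\it Morse} property: quasigeodesics with ends in $Q$ stay within a distance of $Q$ that depends only on their constants. One would therefore like Minasyan's theorem to hold with ``hyperbolic'' replaced by ``acylindrically hyperbolic'' and ``quasiconvex'' by ``Morse''. This is false.

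\begin{thm}\label{example}
There is a finitely generated torsion-free group $G$, acting acylindrically on a hyperbolic space $X$, with a $G$-subgroup $H$ and free subgroups $\langle q\rangle\le Q$ of ranks $1$ and $3$ such that

{\rm(a)} $\langle q\rangle$ and $Q$ are Morse in $\Gamma(G,\A)$ and satisfy $(*)$, and $\langle q\rangle o$ is bounded;

{\rm(b)} if an epimorphism $\phi:G\to G_1$ is surjective on $H$, then it is not injective on $Q$, and $d_\A(1,\phi(q)^n)/n\to0$ in $G_1$.
\end{thm}

Our example is infinitely presented, and we do not know a finitely presented one.

The quotients will be Dehn fillings, in the sense of \cite{DGO}, along a specially built virtually free subgroup. The idea of obtaining surjectivity by filling a free subgroup is not new; see \cite{PS,FS}. Free subgroups transverse to a quasiconvex subgroup were constructed in \cite{AH}, and projection systems avoided by Morse subgroups in \cite{HW}. The proof of Theorem \ref{word} adapts Sisto's argument \cite{Si16} for the Morse property of hyperbolically embedded subgroups.

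\section{Preliminary Information}
The letter $C$ denotes constants that may change from line to line.

A set $Y\subseteq X$ is {\it contracting} if there are $C$ and a map $\sigma:X\to Y$, moving the points of $Y$ by at most $C$, such that every geodesic $[x,y]$ with $d(\sigma(x),\sigma(y))>C$ passes within $C$ of $\sigma(x)$ and of $\sigma(y)$. This is equivalent to the condition on balls used above, and $\sigma$ lies at bounded distance from the closest point projection \cite[Section 2]{ACT}. The property survives changes of $Y$ at finite Hausdorff distance. Quasiconvex subsets of hyperbolic spaces have it.

A {\it system} is a family $\Y$ of unbounded, locally finite, uniformly contracting sets whose projections to each other have uniformly bounded diameters. Write $\pi_Y$ for the set-valued closest point projection to $Y$. If $U,V$ are points or members of $\Y\setminus\{Y\}$, put $d_Y(U,V)=\diam(\pi_Y(U)\cup\pi_Y(V))$. These functions satisfy the triangle inequality. The following facts are standard; see \cite[Section 2]{Si18}, \cite[Section 2]{ACT}.

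\begin{lemma}\label{system}
For every system there is $\theta\ge1$ such that, for distinct $Y,Z\in\Y$:

{\rm(C1)} $d_Y(U,U)\le\theta$ and $d_Y(x,y)\le d(x,y)+\theta$; a geodesic with ends within $r$ of $Y$ stays within a distance of $Y$ depending only on $r$ and $\theta$;

{\rm(C2)} if $d_Y(x,y)>\theta$, then every geodesic $[x,y]$ passes within $\theta$ of each point of $\pi_Y(x)\cup\pi_Y(y)$, and $d(x,y)\ge d(x,Y)+d_Y(x,y)+d(Y,y)-\theta$;

{\rm(C3)} $\min\{d_Y(Z,U),d_Z(Y,U)\}\le\theta$;

{\rm(C4)} for given $U,V$, only finitely many $Y$ have $d_Y(U,V)>\theta$.
\end{lemma}

Two consequences of (C2) will be used often. If $gY=Y$ and $d_Y(x,y)>\theta$, then
\begin{equation}\label{shorten}
d(x,gy)\le d(x,y)-d_Y(x,y)+d_Y(x,gy)+\theta .
\end{equation}
Also,
\begin{equation}\label{closer}
d_Y(x,Z)>3\theta\quad\mbox{implies}\quad d(x,Y)<d(x,Z)-1 .
\end{equation}

\begin{lemma}\label{axes}{\normalfont(\cite[Proposition 6]{BF}, \cite[Theorem H]{BBF}, \cite[Section 4]{Si18})}
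A contracting WPD element $w$ lies in a unique maximal virtually cyclic subgroup $E(w)$. It contains all elements commuting with a non-trivial power of $w$, and $E(w)\cap gE(w)g^{-1}$ is finite for $g\notin E(w)$. For finitely many such elements $w$, with pairwise non-conjugate $E(w)$, the sets $gE(w)o$ form a system.
\end{lemma}

Thus any finitely many contracting WPD elements give a system $\Ax$ in which each $E(w)$ is the stabilizer of one member, the {\it axis} of $w$.

If $w$ lies in a non-elementary subgroup $H$, then $\bigcap_{h\in H}hE(w)h^{-1}$ is finite and normalized by $H$. Any finite subgroup normalized by $H$ commutes with a power of each $hwh^{-1}$, so it lies in this intersection. Hence
\begin{equation}\label{EH}
E(H)=\bigcap_{h\in H}hE(w)h^{-1}.
\end{equation}
If $L\lhd H$ has finite index, then $H$ normalizes $E(L)$, and so $E(L)=E(H)$.

We need three further known results. The first turns (C3) into an equality. We apply it to a $G$-invariant system enlarged by all points of $X$, each regarded as a one-point space.

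\begin{lemma}\label{exact}{\normalfont(\cite[Theorem 4.1, Lemma 4.13, Proposition 2.3]{BBFS})}
There are equivariant projections $\pi'_Y(U)\subseteq Y$, within $\theta$ of $\pi_Y(U)$, whose distance functions $d'_Y$ satisfy $|d'_Y-d_Y|\le2\theta$, $d'_Y(U,U)\le11\theta$, and
\begin{equation}\label{strong}
d'_Y(U,Z)>11\theta\quad\mbox{implies}\quad\pi'_Z(U)=\pi'_Z(Y).
\end{equation}
The finite set $\Li(U,V)=\{Y\in\Y\setminus\{U,V\}:d'_Y(U,V)>22\theta\}$ is totally ordered by the rule that $Y<Z$ when $d'_Y(U,Z)>11\theta$.
\end{lemma}

\begin{lemma}\label{filling}{\normalfont(\cite[Proposition 4.33, Theorem 7.19]{DGO})}
A hyperbolically embedded subgroup $F\le G$ is almost malnormal. If $N_F\lhd F$ avoids a certain finite subset of $F\setminus\{1\}$, and $N$ is its normal closure in $G$, then $F/N_F$ maps isomorphically onto a hyperbolically embedded subgroup of $G/N$.
\end{lemma}

If $G$ is hyperbolic and $F$ is finitely generated, then $F$ is quasiconvex \cite[Theorem 4.31]{DGO}, so $G$ is hyperbolic relative to $F$ \cite[Theorem 7.11]{Bo}. In that case the finite set can be chosen so that $G/N$ is hyperbolic whenever $F/N_F$ is \cite[Corollary 1.2]{Os07}.

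The last result is Ol'shanskii's theorem, which we need only for free groups. It is also the case of finite $Q$ in \cite[Theorem 1]{Mi}.

\begin{lemma}\label{olsh}{\normalfont(\cite{Ol})}
Given finitely many non-cyclic subgroups of a finitely generated free group $F_0$, and a finite set $S\subset F_0$, there is an epimorphism $\psi$ of $F_0$ onto a torsion-free non-elementary hyperbolic group that is surjective on these subgroups and injective on $S$. Moreover, for $a,b\in S$, every element conjugating $\psi(a)$ to $\psi(b)$ has a preimage conjugating $a$ to $b$.
\end{lemma}

\section{Proof of Theorem \ref{iff}}
Theorem \ref{main} gives (a)$\Rightarrow$(b). Assume (b).

Given $g\in G$, take $\phi$ injective on $E(H)\cup gE(H)g^{-1}$, and take $h\in H$ with $\phi(h)=\phi(g)$. Then $geg^{-1}=heh^{-1}$ for all $e\in E(H)$. So $E(H)$ is normal in $G$, whence $E(H)=E(G)$, and $g\in H\,C_G(E(G))$.

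Suppose that $H\subseteq[Q]_r$. Fix $a\notin H$, take $\phi$ for $R=4r+|a|$, and take $h\in H$ with $\phi(h)=\phi(a)$. Write $h=g^{-1}g'$, where $go,g'o$ lie within $r$ of points $p,p'$ of a geodesic with ends in $Qo$. The map $X\to X/N$ preserves the distance between the ends, hence also between $p$ and $p'$. Therefore $d(p,p')\le2r+|a|$ and $|h|\le R$. This contradicts injectivity on $\Ob(R)$. $\square$

\section{Auxiliary Lemmas}
Fix a system $\Ax$ of axes. A {\it chain} is a sequence $U_0,\dots,U_p$ of axes, except that $U_0$ and $U_p$ may be points, in which consecutive terms differ and $d_{U_j}(U_{j-1},U_{j+1})>5\theta$ for $0<j<p$. The first lemma is a familiar local-to-global principle; compare \cite[Section 4]{BBFS}.

\begin{lemma}\label{chain}
{\rm(a)} The axes of a chain are distinct, and for $i<j<l$ we have $d_{U_j}(U_i,U_{j-1})\le\theta$ and $d_{U_j}(U_{j+1},U_l)\le\theta$.

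{\rm(b)} If an axis $A$ is not in the chain, then $d_A(U_0,U_p)\le d_A(U_j,U_{j+1})+2\theta$ for some $j$.
\end{lemma}
\pf (a) If $d_{U_j}(U_i,U_{j-1})\le\theta$, then $d_{U_j}(U_i,U_{j+1})>4\theta$. So $U_{j+1}\ne U_i$, and $d_{U_{j+1}}(U_i,U_j)\le\theta$ by (C3). Use induction on $j$, and symmetry.

(b) For $0<j<p$ we have $d_{U_j}(U_0,U_p)>3\theta$. By (C3), $d_A(U_0,U_j)\le\theta$ or $d_A(U_j,U_p)\le\theta$. The first alternative holds for $j=0$ and the second for $j=p$. So the first holds for some $j$ and the second for $j+1$. $\square$

\medskip
In the next two lemmas $H$ is non-elementary and $w\in H$ has axis $A\in\Ax$. The first is a form of Yang's extension lemma \cite{Ya}.

\begin{lemma}\label{normal}
There are a finite set $P\subset H$ and a constant $C$ with the following property. For every $h\in H$ there is $y\in PhP^{-1}$ such that either $y\in E(w)\cap\Ob(C)$, or $yA\ne A$ and the sets $\pi_A(yA)$, $\pi_{yA}(A)$ lie within $C$ of $o$, $yo$ respectively.
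\end{lemma}
\pf Take $z\in H\setminus E(w)$ and $P=\{1,z^{-1}\}$. By (C3) for the pair $A,zA$, every point $x$ admits $f\in P$ with $\pi_A(fx)$ within $C$ of $o$. Choose $f$ for $x=ho$ and $f'$ for $x=h^{-1}o$, and put $y=fhf'^{-1}$. By (C1) the sets $\pi_A(y^{\pm1}o)$ lie within $C$ of $o$. Since $y^{\pm1}o$ is at bounded distance from $y^{\pm1}A$, the claim follows from (C1). $\square$

\begin{lemma}\label{forbidden}
If $Q$ is small relative to $H$, then there is $y\in H\setminus E(w)$ such that
$$\min\{d_{gA}(uo,vo),\,d_{gyA}(uo,vo)\}\le3\theta\quad\mbox{for all }g\in G,\ u,v\in Q.$$
\end{lemma}
\pf Take $h\in H\setminus[Q]_r$, with $r$ large compared to the data of Lemma \ref{normal}, and take the corresponding $y$. As $\Ob(r)\subseteq[Q]_r$, the second alternative of that lemma holds.

Suppose that both $B=gA$ and $B'=gyA$ violate the bound. By (C3), $\pi_B(B')$ is $\theta$-close to $\pi_B(uo)$ or to $\pi_B(vo)$, and likewise with $B,B'$ exchanged. By (C2), a geodesic $[uo,vo]$ passes within $C$ of $go$ and $gyo$. Hence $h\in[Q]_C$ with $C$ independent of $r$, a contradiction. $\square$

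\section{Fillings of Separated Subgroups}\label{secfill}
Call a subgroup $F\le G$ {\it separated} in $X$ if it acts properly and the sets $gFo$, $gF\in G/F$, are distinct and form a system $\Y$. Fix such an $F$, a subgroup $N_F\lhd F$, and its normal closure $N$ in $G$. For $Y=gFo$ put $N_Y=gN_Fg^{-1}$. The {\it depth} of $N_F$ is
$$T=\min\{|m|:m\in N_F\setminus\{1\}\}.$$
Non-trivial elements of $N_Y$ move all points of $Y$ by at least $T$. In this section $C$ depends only on $\theta$, and $T$ is assumed large compared with $\theta$.

The first lemma is of Greendlinger type. Related statements, and the free product decomposition, are known for rotating and spinning families \cite{DGO,CMM}. We prove the form that we need.

\begin{lemma}\label{green}
$N$ is a free product of some of the groups $N_Y$. For every $x\in X$ and $n\in N\setminus\{1\}$ there are $Y\in\Y$ and $m\in N_Y\setminus\{1\}$ with $d_Y(nx,mx)\le C$.
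\end{lemma}
\pf Use the projections of Lemma \ref{exact}. The group $N_Y$ acts freely on the collection of all sets $\pi'_Y(U)$, and those with $d'_Y(x,U)<T/2$ lie in distinct orbits. Extend the latter to a set $D_Y$ of orbit representatives. Call $W\in\Y$ {\it reduced} if $\pi'_Y(W)\in D_Y$ for all $Y\ne W$. Let $N'$ be generated by the groups $N_W$ with $W$ reduced.

{\it Step 1: $N'=N$.} Call $Y$ {\it good} if some $N'$-translate of it is reduced. Then $N_Y\le N'$, so it is enough to show that all members are good.

We first note a decomposition. If $Z\in\Li(x,W)$, then every $U\ne Z$ has $d'_Z(x,U)>11\theta$ or $d'_Z(U,W)>11\theta$. By (\ref{strong}) we get the ordered decomposition
\begin{equation}\label{split}
\Li(x,W)=\Li(x,Z)\sqcup\{Z\}\sqcup\Li(Z,W),
\end{equation}
where $\pi'_U(W)=\pi'_U(Z)$ for $U$ in the first part, and $\pi'_U(x)=\pi'_U(Z)$ for $U$ in the last.

Suppose some members are not good. Choose such a $W$ with $d(x,W)$ within $1$ of the infimum. We claim that
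\begin{equation}\label{tame}
\mbox{each $Z\in\Li(x,W)$ is good, and $Z\in\Li(x,mW)$ for all $m\in N_Z$.}
\end{equation}
Indeed, $Z$ is good by (\ref{closer}). So $mW$ is not good, and $d(x,mW)\ge d(x,W)-1$. Applying (\ref{shorten}) to a point of $W$ closest to $x$ gives $d'_Z(x,mW)\ge d'_Z(x,W)-C$. For $m\ne1$ these two numbers have sum at least $T$, which proves (\ref{tame}).

Now let $Z$ be the first member with $\pi'_Z(W)\notin D_Z$; all such members lie in $\Li(x,W)$. Choose $m\in N_Z\le N'$ with $\pi'_Z(mW)\in D_Z$. By (\ref{split}) and (\ref{tame}),
$$\Li(x,mW)=\Li(x,Z)\sqcup\{Z\}\sqcup m\Li(Z,W).$$
On passing from $W$ to $mW$, the pairs $(\pi'_U(x),\pi'_U(W))$ are unchanged in the first part and are translated by $m$ in the last. So $mW$ again satisfies (\ref{tame}), and its list has the same length. The first offending member, if there is one, now occupies a later position. Repeating this, we reach a reduced $N'$-translate of $W$, a contradiction.

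{\it Step 2: ping-pong.} Let $W\ne W'$ be reduced and let $y$ be a point with $\pi'_{W'}(y)\notin D_{W'}$. We claim that
\begin{equation}\label{ping}
d'_W(W',y)\le11\theta\quad\mbox{and}\quad\pi'_W(y)\in D_W.
\end{equation}
The inequality follows from (\ref{strong}), because $\pi'_{W'}(y)\ne\pi'_{W'}(W)$. If $d'_W(x,W')\le11\theta$, then $d'_W(x,y)\le22\theta$, and the inclusion holds. Otherwise $\pi'_{W'}(W)=\pi'_{W'}(x)$, so $d'_{W'}(W,y)\ge T/2$. Then $\pi'_W(y)=\pi'_W(W')\in D_W$.

Consider $n=m_1\cdots m_p$, where $p\ge1$, $1\ne m_i\in N_{W_i}$, the $W_i$ are reduced and $W_i\ne W_{i+1}$. Put $x_i=m_i\cdots m_px$ and $x_{p+1}=x$. By (\ref{ping}) and downward induction, $\pi'_{W_i}(x_i)\notin D_{W_i}$ for all $i$, and $d'_{W_i}(W_{i+1},x_{i+1})\le11\theta$ for $i<p$. In particular $n\ne1$, which gives the free product.

In the same way, the points $x'_i=(m_1\cdots m_{i-1})^{-1}x$ satisfy $d'_{W_i}(W_{i-1},x'_i)\le11\theta$ for $i>1$. Choose $i$ with $d(x,W_i)$ maximal. By (\ref{closer}), the neighbours $W_{i\pm1}$ that exist project to $W_i$ within $C$ of $\pi_{W_i}(x)$. Hence $d_{W_i}(x_{i+1},x'_i)\le C$. Put $h=m_1\cdots m_{i-1}$ and apply $hm_i$. We obtain $d_Y(nx,mx)\le C$ for $Y=hW_i$ and $m=hm_ih^{-1}$. $\square$

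\medskip
Put $\Omega_K=\{g\in G:d_Y(o,go)\le K\mbox{ for all }Y\in\Y\}$. Then
$$\Omega_K^{-1}=\Omega_K,\qquad\Omega_K\Omega_{K'}\subseteq\Omega_{K+K'},\qquad\Ob(R)\subseteq\Omega_{R+\theta}.$$

\begin{lemma}\label{length}
If $T$ is large in terms of $K$ and $R\ge1$, then $|ng|\ge|g|+R$ for all $g\in\Omega_K$ and $n\in N\setminus\{1\}$. In particular $G\to G/N$ is injective on $\Omega_K$.
\end{lemma}
\pf Lemma \ref{green} gives $Y,m$ with $d_Y(ngo,mgo)\le C$. Then $d_Y(o,ngo)\ge T-K-C$ and $d_Y(o,m^{-1}ngo)\le K+C$. By (\ref{shorten}), $|m^{-1}ng|\le|ng|-R$. If $m^{-1}n\ne1$, repeat the argument with $m^{-1}n$. The process must stop, and it can stop only at $g$. $\square$

\medskip
Call a pair of points $(x,y)$ {\it short} if $d(x,y)\le d(x,ny)+1$ for all $n\in N$.

\begin{lemma}\label{two}
Let $(x,y)$ and $(x',y')$ be short pairs, and let $y'=nz$ with $n\in N\setminus\{1\}$. If $d_Y(x,x')\le K$ and $d_Y(y,z)\le K$ for all $Y$, then for some $Y$ both $d_Y(x,y)$ and $d_Y(x',y')$ are at least $T/2-2K-C$.
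\end{lemma}
\pf Lemma \ref{green} gives $Y,m$ with $d_Y(y',my)\le K+C$. Put $s=d_Y(x,y)$ and $t=d_Y(x',y')$. Then $T\le d_Y(y,my)\le s+t+2K+C$. By shortness and (\ref{shorten}),
$$s\le d_Y(x,my)+C\le t+2K+C,\qquad t\le d_Y(x',m^{-1}y')+C\le s+2K+C.$$
The three inequalities give the claim. $\square$

\begin{lemma}\label{conj}
Let $T$ be large in terms of $K$. Suppose that $a,b\in\Omega_K$ and $gag^{-1}\in bN$. Then either some element of $gN$ conjugates $a$ to $b$, or both $a$ and $b$ are conjugate into $F\cap\Ob(K)$.
\end{lemma}
\pf Choose $g$ in its coset so that $(o,go)$ is short, and assume $gag^{-1}\ne b$. Apply Lemma \ref{two} to the pairs $(o,go)$ and $(bo,bgo)$, with $z=gao$. We get $Y$ such that $d_Y(o,go)\ge T/3$ and $d_{b^{-1}Y}(o,go)\ge T/3$.

Suppose that $bY\ne Y$. By (C3) we can name these two members $Z_0$ and $Z_{-1}$ so that $d_{Z_0}(o,Z_{-1})\ge T/3-\theta$. Take $\beta=b^{\pm1}$ with $\beta Z_{-1}=Z_0$, and put
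$$Z_j=\beta^jZ_0,\qquad\tau_j=d_{Z_j}(o,Z_{j-1}),\qquad\tau=d_{Z_j}(Z_{j+1},Z_{j-1}).$$
The number $\tau$ does not depend on $j$. Since $\beta\in\Omega_K$, we have $\tau_{j+1}\ge\tau_j-K$. By (C3), $\tau_{j+1}>\theta$ implies $|\tau_j-\tau|\le\theta$. Hence $\tau\ge T/3-2\theta$. If $\tau_j\ge T/3-3\theta$, then $\tau_{j+2}>\theta$, and so $\tau_{j+1}\ge\tau-\theta\ge T/3-3\theta$. Thus all $\tau_j$, $j\ge0$, are large. Now (\ref{closer}) gives $d(o,Z_j)<d(o,Z_{j-1})-1$ for all $j\ge0$, which is absurd.

So $bY=Y$. Writing $Y=pFo$ with $po\in\pi_Y(o)$, we get $p^{-1}bp\in F\cap\Ob(K)$. The same argument applies to $a$, since the pair $(o,g^{-1}o)$ is short too. $\square$

\begin{lemma}\label{torsion}
If $X$ is $\delta$-hyperbolic and $T$ is large, then every torsion element of $G/N$ has a preimage that has finite order or is conjugate into $F$.
\end{lemma}
\pf Here $C$ may depend on $\delta$. Choose a preimage $g$ and a point $x$ so that $\ell=d(x,gx)$ is within $1$ of the infimum over all such choices. Let $g^p\in N$, $p\ge1$. We may assume $g^p\ne1$. By Lemma \ref{green} and (C2) there are $Y$, $m\in N_Y$, and points $y_1,y_2\in[x,g^px]$ within $C$ of $Y$, such that $d(my_1,y_2)\le C$ and $d(y_1,y_2)\ge T-C$. It suffices to show that $gY=Y$, so suppose not. By (C1), two points lying within $C$ of both $Y$ and $gY$ are at bounded distance from each other.

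We use two standard facts of hyperbolic geometry. First, $g$ moves every point of $[x,g^px]$ by at most $\ell+C$. Second, since $\ell$ is almost the minimal displacement of $g$, there is $\ell_0=\ell_0(\delta)$ such that for $\ell\ge\ell_0$ the path $\gamma=\bigcup_jg^j[x,gx]$ is a quasigeodesic with constants depending only on $\delta$.

If $\ell<\ell_0$, then $y_1,y_2$ are close to both $Y$ and $gY$, which is impossible for large $T$.

If $\ell\ge\ell_0$, parametrize $\gamma$ by arc length so that $g\gamma(s)=\gamma(s+\ell)$, and move $y_i$ to a nearby point $\gamma(s_i)$. After exchanging these points and inverting $m$ if necessary, $s_2-s_1\ge T-C$. The arc $\gamma[s_1+\ell,s_2]$, if non-empty, is close to both $Y$ and $gY$. Hence $s_2-s_1\le\ell+C$, and
$$d(m^{-1}g\gamma(s_1),\gamma(s_1))\le|s_1+\ell-s_2|+C\le\ell-T+C<\ell-1.$$
This contradicts the choice of $g$ and $x$. $\square$

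\section{Main Construction}
Assume the hypotheses of Theorem \ref{main} and put $E=E(G)$.

\begin{lemma}\label{construct}
There is a subgroup $F=F_0\times E$, with $F_0$ free of finite rank, that is separated in $X$ and has the following properties:

{\rm(i)} for each $i$, the group $F_0\cap H_i$ is non-cyclic and $G=\langle F_0,H_i\rangle$;

{\rm(ii)} $Q\subseteq\Omega_K$ for some $K$;

{\rm(iii)} each $H'_j$ has two infinite cyclic subgroups that intersect trivially and lie in some $\Omega_K$.
\end{lemma}
\pf {\it Step 1: the generators.} Put $L_i=H_i\cap C_G(E)$. This is a normal subgroup of finite index in $H_i$. So it is non-elementary, $E(L_i)=E$, and $Q$ is small relative to it. Pick a contracting WPD element $w_i\in L_i$; after passing to a power, $\langle w_i\rangle\lhd E(w_i)$. In each $H'_j$ pick two contracting WPD elements with different maximal virtually cyclic subgroups. Let $\Ax$ be the system of axes given by all these elements, $\theta$ its constant, and $A_i$ the axis of $w_i$.

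Fix $i$ and omit it from the notation. Take $y\in L$ from Lemma \ref{forbidden}. The group $\Sigma=E(w)\cap y^{-1}E(w)y$ is finite. By (\ref{EH}) there are $\nu\ge2$ and $h_1=1,h_2,\dots,h_{\nu-1}\in L$, in distinct left cosets of $E(w)$, such that
\begin{equation}\label{sigma}
\Sigma\cap\bigcap_jh_jE(w)h_j^{-1}=E.
\end{equation}
Put $y_1=y_\nu=y$, and $y_j=h_{j-1}^{-1}h_j$ for $1<j<\nu$. No $y_j$ lies in $E(w)$.

Take a finite list of generators $a$ of $C_G(E)$ in which $1$ occurs twice. For each index $s=(i,a)$ choose $z_s\in aL_i$ and $z'_s\in L_i$ so that all the axes $z_sA_i$, $z'_sA_i$ are pairwise distinct. This is possible because the orbit $L_iA_i$ is infinite. Define
$$f_s=z_s\,w^{m_{s0}}y_1w^{m_{s1}}\cdots y_\nu w^{m_{s\nu}}\,z_s'^{-1}\in aL_i,$$
with large exponents to be chosen. Let $g_{sj}$ be the prefix preceding $w^{m_{sj}}$.

Let $\T$ be the Cayley tree of the abstract free group on the $f_s$. On the edge $(f,ff_s)$ place, in order, the axes $fg_{sj}A$, $0\le j\le\nu$. The axis $B=fg_{sj}A$ has {\it type} $(s,j)$ and {\it weight} $\ell(B)=|w^{m_{sj}}|$. Its two {\it gates} are the points $fg_{sj}o$ and $fg_{sj}w^{m_{sj}}o$, facing $f$ and $ff_s$ respectively.

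Given vertices $f\ne f'$, list $fo$, then the axes along the path from $f$ to $f'$, then $f'o$. Consecutive terms differ, by the choice of $y_j,z_s,z'_s$. Up to translation, a consecutive pair together with the gates at which its terms meet belongs to a finite set that does not depend on the exponents. So for large exponents the list is a chain. By Lemma \ref{chain} and (C4) there is $C_1\ge3\theta$, independent of the exponents, with the following properties.

(T1) If $B$ is an axis on $\T$, then every point $fo$ and every other axis on $\T$ projects to $B$ within $C_1$ of the gate facing it.

(T2) If $A'\in\Ax$ is not on the path from $f$ to $f'$, then $d_{A'}(fo,f'o)\le C_1$. If $B,B'$ are consecutive on an edge, then $d_{A'}(B,B')\le C_1$ for all other $A'\in\Ax$.

Choose the exponents so that all weights exceed $100C_1$ and weights of different types differ by more than $20C_1$. By (\ref{closer}), $d(fo,f'o)$ is at least the distance from $f$ to $f'$ in $\T$. So the $f_s$ freely generate a subgroup $F_0\le C_G(E)$ whose orbit map is a quasiisometric embedding. Put $F=F_0\times E$. Property (i) holds because $f_s\in aL_i$ and $G=H_iC_G(E)$.

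{\it Step 2: an element $t$ stabilizing all axes of an edge lies in $E$.} We may take the edge to be $(1,f_s)$. Put $t_j=g_{sj}^{-1}tg_{sj}\in E(w)$. For $0<j<\nu$ we have
$$t_j\in E(w)\cap y_j^{-1}E(w)y_j,\qquad w^{-m_{sj}}t_jw^{m_{sj}}\in E(w)\cap y_{j+1}E(w)y_{j+1}^{-1}.$$
Both groups are finite and do not depend on the exponents. If $t_j$ inverted $w$, the second element would be $w^{-2m_{sj}}t_j$, which we exclude by taking the exponents large. So $t_j$ commutes with $w$. Hence $t_j=h_j^{-1}t_1h_j$ for $0<j<\nu$. As $t_1\in\Sigma$, (\ref{sigma}) gives $t_1\in E$, and so $t\in E$.

{\it Step 3: $Fo$ is contracting.} Let $B_e$ be the first axis of an edge $e$. Given $x\in X$, direct $e$ towards an end $f$ that minimizes $d_{B_e}(x,fo)$. Let $B$ be an axis in the component of $\T\setminus e$ that $e$ leaves. By (T1), $d_{B_e}(x,B)>\theta$. By (C3), $\pi_B(x)$ is then within $2C_1$ of the gate of $B$ facing $e$. In particular, all edges of that component are directed towards $e$.

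An infinite directed ray from a vertex $f$ would give infinitely many $e$ with $d_{B_e}(x,fo)>\theta$, contrary to (C4). So some vertex $\sigma(x)$ has no outgoing edge, and by the previous paragraph all edges are directed towards it. Also $\sigma(fo)=f$.

Call an edge of a path {\it inner} if it is neither the first nor the last. Let $B$ lie on an inner edge of the path from $\sigma(x)$ to $\sigma(x')$. Then $x$ and $x'$ project within $2C_1$ of opposite gates of $B$, so
\begin{equation}\label{inner}
|d_B(x,x')-\ell(B)|\le4C_1 .
\end{equation}
By (C2), every geodesic $[x,x']$ passes close to these gates. Taking the second and the penultimate edge, we see that $F_0o$ is contracting, with the map $x\mapsto\sigma(x)o$. Hence so is $Fo$.

{\it Step 4: bounded projections.} To bound uniformly the projection of a set to $Fo$, it suffices to show that for $x,x'$ in the set the path from $\sigma(x)$ to $\sigma(x')$ has no inner edge. Suppose it has one, with axes $B_0,\dots,B_\nu$.

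If $x,x'\in gQo$, then (\ref{inner}) contradicts Lemma \ref{forbidden}, since $(B_0,B_1)$ is a translate of $(A,yA)$. If $x,x'$ lie on one member of $\Ax$, then (\ref{inner}) contradicts (C1), since that member differs from $B_0$ or from $B_1$. This gives (ii) and (iii).

Finally, let $x=gfo$ and $x'=gf'o$ with $f,f'\in F_0$. By (\ref{inner}), (T1) and (T2), the axis $g^{-1}B_j$ lies on the path from $f$ to $f'$, and its weight is within $6C_1$ of $\ell(B_j)$. So it has the same type as $B_j$. Again by (T1) and (T2), no axis of that path lies between $g^{-1}B_j$ and $g^{-1}B_{j+1}$. As $\nu\ge2$, one of these two is not an extreme axis of its edge, so they lie on the same edge. Thus there is $f''\in F_0$ with $g^{-1}B_j=f''B_j$ for all $j$. By Step 2, $gf''\in E$, so $g\in F$. Hence $F$ is separated. $\square$

\section{Proof of Theorem \ref{main}}
Take $F$ from Lemma \ref{construct}. It acts on $\T$ through $F/E$, and $\T$ is equivariantly quasiisometric to $Fo$. So the copies of $\T$ indexed by $G/F$ satisfy the projection axioms of \cite{BBF}. By \cite[Theorems A and B]{BBF}, $G$ acts coboundedly on a quasi-tree $X'$ that contains these copies as isometrically embedded convex subspaces with uniformly bounded mutual projections. Thus $F$ is separated in the hyperbolic space $X'$ as well. A subgroup acting properly on a hyperbolic space, with quasiconvex and geometrically separated orbits, is hyperbolically embedded \cite[Theorem 4.42]{DGO}. So $F$ is hyperbolically embedded in $G$.

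We use Section \ref{secfill} in both $X$ and $X'$, and write $\Omega'_K$ for the sets defined by $X'$. Every torsion element moves some point of $X'$ by a uniformly bounded amount. Hence we can fix $K$ such that

$\bullet$ $\Omega_K$ contains $M$, $E$ and the cyclic groups of Lemma \ref{construct}(iii);

$\bullet$ $\Omega'_K$ contains $E$ and a conjugate of every torsion element.

\noindent Apply Lemma \ref{olsh} to $F_0$, its subgroups $F_0\cap H_i$ and a large finite set $S$. Put $N_F=\ker\psi$, which is normal in $F$. Let $N$ be its normal closure and let $\phi:G\to G_1=G/N$ be the quotient map. Since $F$ acts properly on both spaces, the depths are as large as we wish when $S$ is large. In particular, by Lemma \ref{filling}, $\bar F=\phi(F)\cong\psi(F_0)\times E$ is hyperbolically embedded in $G_1$.

Either $G_1=\bar F$ is non-elementary hyperbolic, or $\bar F$ is a proper infinite hyperbolically embedded subgroup. In both cases $G_1$ is acylindrically hyperbolic \cite[Theorem 1.2]{Os16}. The remark after Lemma \ref{filling} completes 1).

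Lemma \ref{length} gives 2); for isometry note that $d(uo,nvo)=|(u^{-1}nu)(u^{-1}v)|$. It also shows that $\phi$ is injective on the union of the two cyclic subgroups of $H'_j$, which gives 8). We have $\phi(F_0)=\phi(F_0\cap H_i)$, so 3) follows from Lemma \ref{construct}(i). Lemma \ref{green} gives 6).

\medskip
{\it Claim. Let $a,b$ lie both in $\Omega_K$ or both in $\Omega'_K$. If $\phi(gag^{-1})=\phi(b)$, then some element of $gN$ conjugates $a$ to $b$.}
\medskip

If $a\in E$, then $gag^{-1}\in E$, and $gag^{-1}=b$ by Lemma \ref{length}. The case $b\in E$ is symmetric. Otherwise, by Lemma \ref{conj}, we may assume that $a=p'a_0p'^{-1}$ and $b=pb_0p^{-1}$, where $a_0,b_0$ lie in a finite subset of $F\setminus E$ that does not depend on $S$. We take $S$ to contain $1$ and the $F_0$-components of this subset. Then $\phi(a_0)$ has infinite order. The element $\phi(p^{-1}gp')$ conjugates it to $\phi(b_0)$, and so lies in $\bar F$ by almost malnormality. By Lemma \ref{olsh} this element has a preimage $f\in F$ with $fa_0f^{-1}=b_0$. Then $pfp'^{-1}$ is as required.

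The Claim for $\Omega_K$ gives 4) and 5). The Claim for $\Omega'_K$ gives injectivity in 7). All torsion elements of $\bar F$ lie in $\phi(E)$, so Lemma \ref{torsion}, applied in $X'$, gives surjectivity in 7).

Finally, a finite normal subgroup of $G_1$ is centralized by a finite index subgroup of $\bar F$. By almost malnormality it lies in $\bar F$, and hence in $\phi(E)$. This proves 9). $\square$

\section{Preserving the Word Metric}
In this section we prove Theorem \ref{word}. Both of its cases are handled through a retraction onto $Q$.

\begin{lemma}\label{retract}
In either case there are $\kappa$ and a map $\rho:G\to Q$, identical on $Q$, such that

{\rm(R1)} $d_\A(\rho x,\rho x')\le\kappa\,d_\A(x,x')$;

{\rm(R2)} for every $L$ there is $D$ such that $d_\A(\rho x,\rho x')\le\kappa$ whenever $d_\A(x,x')\le L$ and $d_\A(x,Q)>D$;

{\rm(R3)} $d_\A(\rho x,\rho x')\le\kappa$ if some geodesic $[xo,x'o]$ misses the $\kappa$-neighborhood of $Qo$.
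\end{lemma}
\pf (a) Choose $\rho x$ with $d(xo,(\rho x)o)\le d(xo,Qo)+1$. Since $Qo$ is quasiconvex, there is $r$ such that every geodesic $[xo,x'o]$ passes within $r$ of $(\rho x)o$ and $(\rho x')o$ when these points are more than $r$ apart. Together with convex cocompactness, this gives (R1) and (R3).

For (R2), let $\lambda>r$ be such that only finitely many elements move two given points, at least $\lambda$ apart, by at most $2r+2$ each. Put
$$s=x^{-1}x',\qquad t=(\rho x)^{-1}\rho x',\qquad c=x^{-1}\rho x.$$
Suppose that $d_\A(1,s)\le L$ and $|t|>\lambda+2r+2$. There are finitely many possibilities for $s$ and, by (R1), for $t$. The points $co$ and $cto$ lie within $r+1$ of points $p,p'$ of a fixed finite $1$-dense subset of $[o,so]$, and $d(p,p')\ge\lambda$. If $c_1,c_2$ arise from the same $s,t,p,p'$, then $c_1c_2^{-1}$ moves $p$ and $p'$ by at most $2r+2$. So $c$ lies in a finite set depending only on $L$, which bounds $d_\A(x,Q)$. On the other hand, $|t|\le\lambda+2r+2$ bounds $d_\A(1,t)$ independently of $L$.

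(b) Let $\rho x$ be a vertex of $Q$ closest to $x$ in $X$. If some geodesic $[x,x']$ contains no edge of the complete subgraph on $Q$, then $(\rho x)^{-1}\rho x'$ lies in a fixed finite set \cite[Lemma 5.1]{BBFS}. This gives (R3), and it gives (R1) because $\A\subseteq\Sg$. For (R2), fix a geodesic $[1,s]$ in $X$ for each $s$ of word length at most $L$. Let $D$ bound the word lengths of all their vertices. If $d_\A(x,Q)>D$, then $x[1,s]$ misses $Q$. $\square$

\begin{lemma}
In either case $Q$ is small relative to $H=H_i$.
\end{lemma}
\pf In case (b) the set $Qo$ is bounded and $Ho$ is not.

In case (a), suppose that $H\subseteq[Q]_r$. Fix a loxodromic $w\in H$ with axis $A$. Given $h\in H$, take $y$ from Lemma \ref{normal}. Apart from finitely many values of $y$, its second alternative holds. Then $o,A,w^myA,w^myw^mo$ is a chain for all large $m$. So $[o,w^myw^mo]$ passes within $C$ of $w^mo$ and $w^myo$.

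Since $w^myw^m\in[Q]_r$ and $Qo$ is quasiconvex, there is $g$ such that the four points $go$, $gw^mo$, $gw^myo$, $gw^myw^mo$ lie within $r'$ of $Qo$, where $r'$ is independent of $h$ and $m$. Fix $m$ large compared with $r'$ and $\kappa$. Then the $\rho$-images of $g$ and $gw^m$ are more than $\kappa$ apart, and so are those of $gw^my$ and $gw^myw^m$. By (R2), both $gw^m$ and $gw^my$ lie within a fixed word distance of $Q$. Hence $H\subseteq P_1Q^{-1}QP_2$ for some finite $P_1,P_2$, contrary to $(*)$. $\square$

\medskip
\underline{Proof of Theorem \ref{word}.} Construct $\phi$ as in the proof of Theorem \ref{main}. Recall that $F$ and $K$ are fixed before the depth $T$, and that $d_Y(uo,vo)\le K$ for all $u,v\in Q$ and all $Y$.

\medskip
{\it Claim. There is $\kappa'\ge\kappa$ such that the following holds for every $L$, once $T$ is large in terms of $L$. Let $u\in Q$, let $(uo,xo)$ and $(uo,x'o)$ be short pairs, and let $\phi(x')=\phi(xs)$ with $d_\A(1,s)\le L$. If $x'\ne xs$, then $d(xo,Qo)\ge T/4$ and $d_\A(\rho x,\rho x')\le\kappa'$.}
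\medskip

Lemma \ref{two}, with $z=xso$, gives $Y=gFo$ such that $d_Y(uo,xo)\ge T/3$ and $d_Y(uo,x'o)\ge T/3$. Fix $p\in\pi_Y(uo)$. By (C2), every geodesic from $xo$ to $Qo$ passes within $K+\theta$ of $p$. Hence
$$d(xo,Qo)\ge d(xo,p)-K-\theta\ge T/4.$$
By (C1) and (C2), an initial part of $[p,xo]$ of length at least $T/4$ stays uniformly close to $Y$. So there is $f\in gF$ with $d(p,fo)\le C$ and $d(xo,fo)<d(xo,Qo)-\kappa$, where $C$ depends only on $K,\theta,\kappa$. By (R3), $d_\A(\rho x,\rho f)\le\kappa$. Choose $f'$ for $x'$ in the same way. Then $f^{-1}f'$ lies in the finite set $F\cap\Ob(2C)$, and (R1) completes the proof of the Claim.

Fix $L\ge2\kappa'$, take $D$ from (R2), and put $t_0=4(\kappa+1)D+4\kappa'$. Take $T$ so large that the Claim applies with $\max\{L,t_0\}$ in place of $L$, and that $d_\A(x,Q)\le D$ implies $d(xo,Qo)<T/4$.

Let $\gamma$ be a geodesic of $\Gamma(G_1,\A)$ from $\phi(u)$ to $\phi(v)$. Choose preimages $x_0,\dots,x_n$ of its vertices so that the pairs $(uo,x_jo)$ are short. By part 2) of Theorem \ref{main} we can take $x_0=u$ and $x_n=v$. Call $j$ {\it near} if $d_\A(x_j,Q)\le D$.

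If $j$ is not near and $|j-j'|\le L$, then $d_\A(\rho x_j,\rho x_{j'})\le\kappa'$, either by (R2) or by the Claim. Now let $j<j'$ be consecutive near indices, with $t=j'-j\ge2$. One can pass from $j$ to $j'$ in at most $t/L+2$ steps of size at most $L$, each having an end that is not near. By (R1), $x_j$ and $x_{j'}$ lie within $(\kappa+1)D$ of their $\rho$-images. Since $\gamma$ is geodesic,
$$t\le d_\A(x_j,x_{j'})\le2(\kappa+1)D+\kappa'(t/L+2).$$
So $t\le t_0$ for all consecutive near indices. Since $d(x_jo,Qo)<T/4$, the Claim shows that $x_{j'}=x_js$, where $s$ is the label of $\gamma$ between $j$ and $j'$. Therefore the lift of $\gamma$ starting at $u$ ends at $v$. It is a geodesic because $\phi$ does not increase distances. $\square$

\section{Morse Subgroups That Cannot Be Preserved}
\underline{Proof of Theorem \ref{example}.} We give one group two small cancellation presentations. The first provides the Morse subgroups and the second provides the action.

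{\it The first presentation.} Take letters $x,y,q,a,b,c,d$, and write $\|\cdot\|$ for the length of a word. Let $h_1,h_2,\dots$ list the reduced words in $x,y$, each infinitely often. Put $r_n=xqh_n$, and let $k_n$ be $16$ times the number of letters $x^{\pm1}$ in $r_n$. Let
$$Z_n=Z_{n1}\cdots Z_{nk_n},\qquad Z_{ni}=\prod_{l=1}^{20}c^{\alpha_{ni}+l}d^{\alpha_{ni}+l},$$
where the $\alpha_{ni}$ are distinct positive multiples of $20$. Put $\mu_n=n\|Z_n\|$. Choose integers $\ell_n\ge100n(\mu_n+\|r_n\|)$ with $\ell_{n+1}>\ell_n+16$. For $1\le j\le16$ let $D_{nj}$ be $a^{\ell_n+j}$ if $j$ is odd and $b^{\ell_n+j}$ if $j$ is even. Define
$$U_n=q^{\mu_n}\prod_{j=1}^{16}D_{nj}\,r_n^{(-1)^j}D_{nj}^{-1},\qquad R_n=Z_n^{-1}U_n,$$
$$G=\langle x,y,q,a,b,c,d\mid R_1,R_2,\dots\rangle,\qquad H=\langle x,y\rangle,\qquad Q=\langle q,c,d\rangle.$$

Two consecutive complete syllables $D_{nj}^{\pm1}$, together with the word between them, determine the relator, its orientation and the position in it. So a piece of $R_n$ meets at most three of these syllables and has length less than $4\ell_n$. Since $\|R_n\|>32\ell_n$, the presentation satisfies $C'(1/8)$. No relator is a proper power, so $G$ is torsion-free \cite[Chapter V]{LS}.

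The letters $q,c,d$ and their inverses make up less than $1/(100n)$ of $R_n$. Hence reduced words in them are geodesic. Indeed, by the classification of bigons \cite{St}, a face between such a word and a geodesic would be bounded by at most two pieces, an arc of at most half its length, and an arc labelled by these letters; together these are too short. So $Q$ is free of rank $3$.

A geodesic in a $C'(1/6)$ group is Morse if its intersections with the relator cycles are sublinear in the lengths of the cycles \cite[Corollary 4.14]{ACGH}. Apply this to the line labelled by the powers of $q$, and to a line that reads every reduced word in $q,c,d$. Subsegments of a Morse geodesic are uniformly Morse, so both $\langle q\rangle$ and $Q$ are Morse.

The exponent sum of $x$ defines a homomorphism $G\to{\mathbb Z}$ that kills $Q$ and is onto on $H$. Hence $Q$ and $\langle q\rangle$ satisfy $(*)$.

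Now let $\phi(H)=\phi(G)$. Then $\phi(xqh)=1$ for some $h\in H$. So $\phi(r_n)=1$ for infinitely many $n$, and for these $n$ we have $\phi(q^{\mu_n})=\phi(Z_n)$. Thus $\phi$ is not injective on $Q$. Moreover $d_\A(1,\phi(q)^{\mu_n})\le\mu_n/n$ for these $n$, and subadditivity completes the proof of (b).

{\it The second presentation.} Write $U_n=u_{n1}\cdots u_{nk_n}$, where each factor contains exactly one letter $x^{\pm1}$. Add new generators
$$e_{ni}=(Z_{n1}\cdots Z_{ni})^{-1}u_{n1}\cdots u_{ni},\qquad0<i<k_n,$$
and put $e_{n0}=e_{nk_n}=1$. Let $P$ be the free group on $y,q,a,b$ and the new generators. By Tietze transformations, $G$ is the quotient of $P*\langle x\rangle*\langle c\rangle*\langle d\rangle$ by the relators
$$Z_{ni}^{-1}e_{n,i-1}u_{ni}e_{ni}^{-1}=Z_{ni}^{-1}\,p\,x^{\pm1}p',\qquad p,p'\in P.$$
Each has between $41$ and $43$ syllables. A complete $c$- or $d$-syllable determines the relator, its orientation and the position in it. So a piece has no such syllable in its interior, and has at most $5$ syllables. The relators therefore satisfy $C'(1/6)$ over the free product. By \cite[Theorem V.9.3, Corollary V.9.4]{LS}, the factors embed in $G$ and Dehn's algorithm applies.

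Put $\Sg=P\cup\langle c\rangle\cup\langle d\rangle$. The relators above and the multiplication tables of these three groups form a presentation of $G$ relative to $\Sg$ and $\langle x\rangle$. Its relators have bounded length and involve only the letters $x^{\pm1}$ of $\langle x\rangle$. Each step of Dehn's algorithm reduces the number of syllables and uses boundedly many relators, so the relative isoperimetric function is linear. By \cite[Theorem 4.24]{DGO}, $\langle x\rangle$ is hyperbolically embedded with respect to $\Sg$.

By \cite[Theorem 5.4]{Os16} we can enlarge $\Sg$, keeping this property, so that the action on the hyperbolic space $X=\Gamma(G,\Sg\sqcup\langle x\rangle)$ is acylindrical. The orbit $\langle q\rangle o$ is bounded because $\langle q\rangle\subset\Sg$. Since $y\in\Sg\setminus\langle x\rangle$, some $yx^m$ is loxodromic \cite[Theorem 6.11]{DGO}. The group $H$ also contains the infinite subgroup $\langle x\rangle$, which has bounded orbits, so $H$ is not virtually cyclic. Thus $H$ is non-elementary. As $G$ is torsion-free, $H$ is a $G$-subgroup. $\square$

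\end{document}
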